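\documentclass[a4paper,abstracton]{scrartcl}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Aut{\operatorname{Aut}}

\title{Distinguishing $4$-valent vertex-transitive graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lehner and Verret proved that a finite connected $4$-valent vertex-transitive graph has distinguishing number $2$ unless it is a wreath graph or one of four other graphs. We give a short self-contained proof of their theorem. It rests on one greedy colouring lemma, which reduces the problem to choosing a few black vertices.
\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout. A vertex colouring of a graph $G$ is \emph{distinguishing} if the identity is the only automorphism preserving it. Following Albertson and Collins \cite{AC}, we write $D(G)$ for the \emph{distinguishing number}, the minimum number of colours in such a colouring.

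A vertex-transitive graph with more than one vertex needs at least two colours, and two are usually enough. H\"uning et al.\ \cite{HIKST} showed that only four connected $3$-valent vertex-transitive graphs need more. In valency $4$ there is an infinite family of exceptions, the \emph{wreath graphs} $W_n=C_n[2K_1]$ for $n\geq 3$, obtained from a cycle by doubling every vertex. Lehner and Verret found the complete list.

\begin{theorem}[{\cite[Theorem 1.2]{LV}}]\label{thm:main}
Let $G$ be a connected $4$-valent vertex-transitive graph.
\begin{enumerate}
\item If $G$ is $K_5$ or $K_{4,4}\cong W_4$, then $D(G)=5$.
\item If $G$ is $K_3\square K_3$, $K_4\square K_2$, $K_5\times K_2$, or $W_n$ with $n\geq3$ and $n\neq 4$, then $D(G)=3$.
\item In all other cases, $D(G)=2$.
\end{enumerate}
\end{theorem}

The proof in \cite{LV} draws on the $3$-valent classification, on several theorems about distinguishing edge colourings, on the connectivity and cyclic connectivity of vertex-transitive graphs, and on the work of Poto\v{c}nik and Wilson \cite{PW} on graphs of girth at most $4$. It also uses different inductive constructions for different cases, and treats some graphs, such as the $(4,6)$-cage, individually. The proof below uses none of these results and has a single inductive construction.

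We start from a small black set $B$ and colour the rest of the graph orbit by orbit, making one vertex black in each non-trivial orbit that we meet. This destroys all automorphisms that fix $B$ pointwise. The difficulty is to recognise $B$ among all the black vertices afterwards. The key observation is that the procedure makes a vertex black only if that vertex is not yet determined by the earlier ones. Hence a black set in which \emph{every} vertex is determined by the others must lie inside $B$. We call such sets \emph{tight}. Once $B$ contains a suitable tight set, we need no further control over the black vertices added later.

Several ingredients come from earlier work. Colouring orbit by orbit, and separating two vertices through a neighbour that they do not share, is the method of Lehner, Pil\'sniak and Stawiski \cite{LPS} for infinite graphs; a related greedy colouring appears in \cite{LV} for girth at least $5$. Both papers also start from a cycle. From \cite{LV} we take the division into cases by the local group, the use of edges fixed by a vertex stabiliser, the passage to line graphs, and straight $2$-arcs, including the kind of path that we call a hook. Lemma~\ref{lem:twins} and the structure of $2$-arc-transitive graphs of girth $4$ are known, see \cite{PW}, and Lemma~\ref{lem:cycle} is a variant of an argument of Tutte \cite{Tutte}. The claw-free graphs that we meet are also covered by a theorem of Imrich et al.\ \cite{IKPW}. What we add is the recognition of $B$ by tight sets.

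\section{Definitions and auxiliary results}

From now on, $G$ is a connected $4$-valent vertex-transitive graph with vertex set $V$, and $A=\Aut G$. We write $N(v)$ for the neighbourhood of $v$, $A_v$ for its stabiliser, and $A_{(X)}$ for the pointwise stabiliser of a set $X$. A set of vertices is \emph{connected} if it induces a connected subgraph. We identify a $2$-colouring with its set of black vertices. As all vertex stabilisers have the same order,
\begin{equation}\label{eq:sym}
A_u \text{ fixes } v \quad\text{if and only if}\quad A_v \text{ fixes } u.
\end{equation}

An \emph{$s$-arc} is a walk $(v_0,\dots,v_s)$ with $v_{i-1}\neq v_{i+1}$ for $0<i<s$, and $G$ is \emph{$s$-arc-transitive} if $A$ is transitive on $s$-arcs. The \emph{local group} is the group induced by $A_v$ on $N(v)$. It is $2$-transitive exactly when $G$ is $2$-arc-transitive.

The \emph{motion} $m(G)$ is the least number of vertices moved by a non-identity automorphism. Distinct vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$, that is, if their transposition is an automorphism. So $m(G)\geq 3$ if $G$ has no twins.

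\begin{lemma}\label{lem:twins}
If $G$ has twins, then $G$ is $K_5$ or a wreath graph.
\end{lemma}

\begin{proof}
If there are adjacent twins, partition $V$ according to closed neighbourhoods. The classes have a common size $k\geq2$, and each closed neighbourhood is a union of classes. So $k=5$ and $G=K_5$. If there are non-adjacent twins, the same argument with open neighbourhoods gives $k\in\{2,4\}$. Contracting the classes leaves a connected graph of valency $4/k$. Thus $G=K_{4,4}\cong W_4$ if $k=4$, and $G=W_n$ for some $n$ if $k=2$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $G$ be $2$-arc-transitive, let $F$ be a connected set containing a cycle, and let $y\in F$. Then $A_{(F)}$ has no orbit of size $3$ in $N(y)$.
\end{lemma}

\begin{proof}
Suppose that it has one, so that $y$ has a unique neighbour $u$ in $F$. For every $s\geq 2$ there is an $s$-arc in $F$ ending with $(u,y)$: run around the cycle for as long as needed, then walk to $y$. The stabiliser of this $s$-arc is transitive on its three continuations. So if $G$ is $s$-arc-transitive, then it is $(s+1)$-arc-transitive. Hence $G$ is $s$-arc-transitive for all $s$, which is absurd because $A$ is finite.
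\end{proof}

A set $Z\subseteq V$ is \emph{tight} if each $z\in Z$ is fixed by every automorphism that fixes all the other vertices of $Z$ and at least one neighbour of each of them. A \emph{seed} is a pair $(B,Y)$ of vertex sets such that
\begin{itemize}
\item $B$ is connected, $|B|\geq 2$, and $B$ contains a cycle if $G$ is $2$-arc-transitive;
\item $Y$ is the union of $B$ and the neighbourhoods of some vertices of $B$;
\item $A_{(B)}$ has no orbit of size $3$ on $Y$, and moves fewer than $m(G)$ vertices of $Y$.
\end{itemize}
If $G$ has no twins, the last condition holds whenever $A_{(B)}$ moves at most two vertices of $Y$. The next lemma is our main tool.

\begin{lemma}\label{lem:extend}
Suppose that $G$ has no twins, and let $(B,Y)$ be a seed. Then there is a set $S\subseteq V$ with $S\cap Y=B$ such that
\begin{enumerate}[label=(\roman*)]
\item the identity is the only element of $A_{(B)}$ preserving $S$, and
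\item every tight subset of $S$ is contained in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting with $S=B$, we enlarge $S$ and $Y$ step by step. At each stage, let $\Gamma=A_{(S)}$ and let $F\supseteq S$ be the set of vertices of $Y$ fixed by $\Gamma$. We maintain the following properties, which hold at the start.
\begin{enumerate}[label=(\alph*)]
\item $Y$ is a union of $\Gamma$-orbits of size at most $2$, and $|Y\setminus F|<m(G)$.
\item $F$ is connected, and every vertex of $Y$ has a neighbour in $F$.
\end{enumerate}
As long as $F\neq V$, we choose an edge $yw$ with $y\in Y$ and $w\notin Y$ as follows, and let $O$ be the $\Gamma$-orbit of $w$. Note that $O$ is disjoint from $Y$.

If $Y=F$, take any such edge. Then $O\subseteq N(y)\setminus Y$, so $|O|\leq 3$ by (b).

If $Y\neq F$, take $\delta\in\Gamma$ acting non-trivially on $Y$. The permutation that agrees with $\delta$ on $Y$ and fixes all other vertices is not an automorphism, by (a). So there is an edge $yw$ with $y\in Y$ and $w\notin Y$ such that $w$ is not adjacent to $y'=\delta(y)$. Since $\{y,y'\}$ is a $\Gamma$-orbit, every vertex of $O$ is adjacent to exactly one of $y$ and $y'$. This splits $O$ into two halves of equal size, and the half $O\cap N(y)$ is an orbit of $\Gamma_y$. It avoids a neighbour $u\in F$ of $y$, so its size is at most $3$. Suppose that its size is $3$. As $\delta\in A_u$ moves $y$, the group $A_y$ moves $u$ by \eqref{eq:sym}, and so the local group is $2$-transitive. Then $B$ contains a cycle, and Lemma~\ref{lem:cycle} applied to $F\cup\{y\}$ gives a contradiction. Hence $|O|\in\{2,4\}$.

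In both cases we add $O$ to $Y$, and we add $w$ to $S$ if $|O|>1$. This replaces $\Gamma$ by $\Gamma_w$, which moves at most two vertices of $O$ and, in the second case, fixes $y$ and $y'$. So $|Y\setminus F|$ is now at most $2$ in the first case, and has not increased in the second. Thus (a) persists. So does (b), because every vertex of $O$ is adjacent to $y$ or $y'$.

Since $Y$ grows at each step, we reach $F=V$, that is, $\Gamma=1$. Let $\gamma\in A_{(B)}$ preserve the final set $S$. If $\gamma$ lies in $\Gamma$ before some step, then it preserves $O$. It therefore fixes $w$, since either $O=\{w\}$ or $O\cap S=\{w\}$. By induction $\gamma$ lies in the final group $\Gamma$, which proves (i).

For (ii), suppose that $Z\subseteq S$ is not contained in $B$, and let $w$ be the vertex of $Z$ that was added last. Just before that step, $\Gamma$ moved $w$, but it fixed all other vertices of $Z$ and, by (b), a neighbour of each. So $Z$ is not tight.
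\end{proof}

We finish this section by computing the values in parts 1 and 2 of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:values}
The graphs $K_5$ and $K_{4,4}$ have distinguishing number $5$. The graphs $K_3\square K_3$, $K_4\square K_2$, $K_5\times K_2$ and $W_n$ with $n\neq4$ have distinguishing number $3$.
\end{lemma}

\begin{proof}
Twins must receive different colours, so $D(K_5)=5$. A colouring of $K_{4,4}$ is distinguishing exactly when the two sides carry different sets of four colours, so $D(K_{4,4})=5$.

For $n\neq4$, the automorphisms of $W_n$ permute its $n$ pairs of twins dihedrally. If every pair is coloured $\{1,2\}$, then a rotation preserves the colouring. Colouring two consecutive pairs $\{1,2\}$ and $\{1,3\}$, and all others $\{2,3\}$, is distinguishing.

The graphs $K_4\square K_2$ and $K_5\times K_2$ consist of two layers of $n=4$ and $n=5$ vertices, respectively, and have automorphism group $S_n\times S_2$. A colouring is a list of $n$ ordered pairs of colours, which must be distinct if it is distinguishing. With two colours this forces $n=4$ and all four pairs to occur, and then some automorphism exchanging the layers preserves the colouring. The first $n$ of the pairs $(1,1),(1,2),(1,3),(2,1),(2,2)$ give a distinguishing $3$-colouring.

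Finally, $K_3\square K_3$ is the line graph of $K_{3,3}$. The smaller class of a $2$-colouring forms a spanning subgraph of $K_{3,3}$ with at most four edges. A component that is not a path has two vertices with the same neighbours, which we can swap. A component that is a path of positive even length can be reflected. If neither occurs, we can exchange the sides of $K_{3,3}$ by reflecting all paths of odd length and pairing up the isolated vertices. So two colours do not suffice. Viewing $K_3\square K_3$ as a $3\times3$ board, we get a distinguishing colouring by giving the cell $(1,1)$ one colour, the cells $(1,2)$ and $(2,2)$ a second, and all other cells a third.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:twins} and~\ref{lem:values}, it remains to show that a graph $G$ without twins has a distinguishing $2$-colouring unless it is $K_3\square K_3$, $K_4\square K_2$ or $K_5\times K_2$. So we assume throughout this section that \emph{$G$ has no twins}. The local group is a subgroup of $S_4$, and hence one of the following holds.
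\begin{enumerate}
\item The local group is a $2$-group (Section~\ref{sec:two}).
\item The local group has orbits of sizes $1$ and $3$ (Section~\ref{sec:matching}).
\item The local group is $2$-transitive (Section~\ref{sec:twoarc}).
\end{enumerate}
Each case produces one of the three exceptions.

Whenever we specify a seed $(B,Y)$, we colour $G$ by the set $S$ from Lemma~\ref{lem:extend} and let $\gamma$ be an automorphism preserving $S$. By part (i) of that lemma, it suffices to show that $\gamma$ fixes $B$ pointwise. We may use that all vertices of $Y\setminus B$ are white and that all black tight sets lie in $B$. Three of the seeds are shown in Figure~\ref{fig:seeds}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,font=\small,
  bl/.style={circle,draw,fill=black,inner sep=1.5pt},
  wh/.style={circle,draw,fill=white,inner sep=1.5pt}]
\begin{scope}
  \draw (-1,0)--(3,0) (0,-1)--(0,1) (2,-1)--(2,1);
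  \foreach \p in {(-1,0),(0,1),(0,-1),(3,0),(2,-1)} \node[wh] at \p {};
  \foreach \p in {(0,0),(1,0),(2,0),(2,1)} \node[bl] at \p {};
  \node[below left] at (0,0) {$v_0$};
  \node[below] at (1,0) {$v_1$};
  \node[below right] at (2,0) {$v_2$};
  \node[right] at (2,1) {$v_3$};
\end{scope}
\begin{scope}[xshift=5.6cm]
  \draw (0,.5)--(1.2,.5) (0,-.5)--(1.2,-.5);
  \draw[line width=1.6pt] (0,.5)--(0,-.5) (1.2,.5)--(1.2,-.5);
  \draw (-.9,1.1)--(0,.5)--(-1,.4) (-.9,-1.1)--(0,-.5)--(-1,-.4);
  \draw (2.1,1.1)--(1.2,.5)--(2.2,.4) (2.1,-1.1)--(1.2,-.5)--(2.2,-.4);
  \foreach \p in {(-1,.4),(-.9,-1.1),(2.1,1.1),(2.2,.4),(2.2,-.4)} \node[wh] at \p {};
  \foreach \p in {(0,.5),(1.2,.5),(0,-.5),(1.2,-.5),(-.9,1.1),(-1,-.4),(2.1,-1.1)} \node[bl] at \p {};
  \node[above] at (0,.5) {$r$};
  \node[above] at (1.2,.5) {$p$};
  \node[below] at (0,-.5) {$\bar r$};
  \node[below] at (1.2,-.5) {$\bar p$};
  \node[left] at (-.9,1.1) {$y$};
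  \node[left] at (-1,-.4) {$\bar y'$};
  \node[right] at (2.1,-1.1) {$\bar z$};
\end{scope}
\begin{scope}[xshift=11.2cm]
  \draw (-1,-.5)--(0,0)--(1,-.5) (-.6,.7)--(0,0)--(.6,.7);
  \draw[dashed] (-1,-.5) .. controls (-1.2,-1.9) and (1.2,-1.9) .. (1,-.5);
  \draw (1.4,1)--(.6,.7)--(1,1.4) (.6,.7)--(.4,1.5);
  \draw (-1.4,1)--(-.6,.7)--(-1,1.4) (-.6,.7)--(-.4,1.5);
  \draw (1.8,-.1)--(1,-.5)--(1.8,-.8) (-1.8,-.1)--(-1,-.5)--(-1.8,-.8);
  \foreach \p in {(1,1.4),(.4,1.5),(-1.4,1),(-1,1.4),(-.4,1.5),(1.8,-.8),(-1.8,-.1),(-1.8,-.8)} \node[wh] at \p {};
  \foreach \p in {(0,0),(1,-.5),(-1,-.5),(.6,.7),(-.6,.7),(1.4,1),(1.8,-.1)} \node[bl] at \p {};
  \node[below] at (0,-.05) {$v_0$};
  \node[above] at (1,-.5) {$v_1$};
  \node at (0,-1.1) {$C$};
  \node[below right] at (.55,.75) {$x$};
  \node[below left] at (-.5,.8) {$x'$};
  \node[right] at (1.4,1) {$b$};
  \node[right] at (1.8,-.1) {$a$};
\end{scope}
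\end{tikzpicture}
\caption{Seeds from Sections~\ref{sec:two}, \ref{sec:matching} and~\ref{sec:twoarc}, with $B$ black and $Y\setminus B$ white. Not all edges are drawn, and some of the outer vertices may coincide.}
\label{fig:seeds}
\end{figure}

\subsection{Graphs whose local group is a 2-group}\label{sec:two}

Fix a vertex $r$. The local group lies in a Sylow $2$-subgroup of $S_4$, so it preserves a partition of $N(r)$ into two pairs. In one situation we make a particular choice. If $N(r)$ contains an induced path $(x,y,z)$, then its fourth vertex $w$ is not adjacent to $y$, as $y$ and $r$ are not twins. So $\{x,z\},\{y,w\}$ is the only partition into two non-adjacent pairs. It is therefore invariant, and we choose it.

Using $A$, we transport the partition to every vertex $v$, and call its parts the \emph{pairs at $v$}. An automorphism that fixes $v$ and a neighbour of $v$ preserves both pairs at $v$. A $2$-arc $(x,w,y)$ is \emph{straight} if $\{x,y\}$ is a pair at $w$. A \emph{hook} is a path $(v_0,v_1,v_2,v_3)$ such that $(v_0,v_1,v_2)$ is straight, $(v_1,v_2,v_3)$ is not, and $v_0$ is adjacent to neither $v_2$ nor $v_3$.

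\begin{lemma}\label{lem:straight}
If $(x,w,y)$ is straight, then $\{x,w,y\}$ or $\{x,y\}$ is tight.
\end{lemma}

\begin{proof}
An automorphism fixing $w$ and one of $x,y$ also fixes the other. So if $\{x,w,y\}$ is not tight, then some automorphism fixes $x$, $y$ and a neighbour of each, and moves $w$ to $w'\neq w$. Then $\{w,w'\}$ is a pair at both $x$ and $y$, and $(x,w',y)$ is straight. Any automorphism fixing $x$ and a neighbour of $x$ preserves $\{w,w'\}$, and hence fixes $y$. The same holds with $x$ and $y$ exchanged, so $\{x,y\}$ is tight.
\end{proof}

\begin{lemma}\label{lem:hook}
If some straight $2$-arc has non-adjacent ends, then $G$ contains a hook.
\end{lemma}

\begin{proof}
Suppose that there is no hook. Let $(x,w,y)$ be straight with $x$ and $y$ non-adjacent, and let $\{a,b\}$ be the pair at $y$ that does not contain $w$. Then $a$ and $b$ are adjacent to $x$. Likewise, the pair at $x$ that does not contain $w$ lies in $N(y)$. As $x$ and $y$ are not twins, their only common neighbours are $w$, $a$ and $b$. So $\{a,b\}$ is also a pair at $x$, and the fourth neighbour $y^*$ of $y$ is not adjacent to $x$.

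Since $(x,a,y,y^*)$ is not a hook, $(x,a,y)$ is not straight. So the pairs at $a$ have the form $\{x,x'\}$ and $\{y,y'\}$. If $a$ and $b$ were adjacent, then $(x,b,y)$ would be an induced path in $N(a)$, and by our choice all pairs, including $\{a,b\}$, would be non-adjacent. So $a$ and $b$ are not adjacent. Since neither $(b,y,a,x')$ nor $(b,x,a,y')$ is a hook, $b$ is adjacent to $x'$ and $y'$. Thus $a$ and $b$ are twins, a contradiction.
\end{proof}

\begin{theorem}\label{thm:two}
If the local group is a $2$-group, then $D(G)=2$ unless $G=K_3\square K_3$.
\end{theorem}

\begin{proof}
Suppose first that there is a hook $(v_0,v_1,v_2,v_3)$. Let $B=\{v_0,v_1,v_2,v_3\}$ and $Y=B\cup N(v_0)\cup N(v_2)$. The group $A_{(B)}$ fixes all neighbours of $v_2$ and at least two neighbours of $v_0$, so this is a seed. By Lemma~\ref{lem:straight}, the ends of every black straight $2$-arc lie in $B$, and so $\gamma(v_0)\in B$. As $v_0$ has exactly one black neighbour, $\gamma(v_0)\in\{v_0,v_3\}$. If $\gamma(v_0)=v_3$, then $\gamma(v_1)=v_2$, and $\gamma(v_2)$ is the other black neighbour $v_1$ of $v_2$. This is impossible because $(v_3,v_2,v_1)$ is not straight. Hence $\gamma$ fixes $v_0$, and then $v_1$, $v_2$ and $v_3$ in turn.

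By Lemma~\ref{lem:hook}, we may now assume that every pair is an edge. By our choice of pairs, $N(r)$ then contains no induced path on three vertices. It is not a clique either, so it induces two disjoint edges. Thus every edge of $G$ lies in exactly one triangle and every vertex in exactly two. Let $H$ be the graph whose vertices are these triangles, two being adjacent if they meet. Then $H$ is connected, $3$-valent and triangle-free, $G$ is its line graph, and $A$ acts on $H$. We regard the vertices of $G$ as edges of $H$.

If two edges at a vertex of $H$ are fixed, then so is the third. This has two consequences. First, the three edges at a vertex form a tight set. Second, $m(G)\geq5$. Indeed, the edges moved by a non-identity automorphism contain a cycle, so if there are at most four of them, they form a chordless $4$-cycle. The third edge at each vertex of this cycle is fixed and leaves the cycle. So all four vertices are fixed, which is absurd.

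Let $o$ be a vertex of $H$ with neighbours $x_1,x_2,x_3$. If every vertex at distance $2$ from $o$ is adjacent to all three of them, then $H=K_{3,3}$ and $G=K_3\square K_3$. Otherwise we may assume that some $y$ at distance $2$ from $o$ is adjacent to $x_1$ but not to $x_3$. Choose a neighbour $z\notin\{o,y\}$ of $x_2$, and a neighbour $w\notin\{x_1,x_2,z\}$ of $y$. The latter exists because $y,x_2,z$ do not form a triangle. The paths
\[
(o,x_1,y,w),\qquad (o,x_2,z),\qquad (o,x_3)
\]
form a tree $T$ on seven vertices. Let $B$ be its edge set, and let $Y$ consist of $B$ and the neighbours in $G$ of $x_1y$, $x_2z$ and $ox_3$. Thus $Y$ is the set of edges of $H$ that meet $T-w$. On $Y$, the group $A_{(B)}$ can only swap two edges at $z$ and two edges at $x_3$, so this is a seed. By tightness, $o$ is the only vertex of $H$ on three black edges. The maximal black paths leaving $o$ have lengths $1$, $2$ and at least $3$. Hence $\gamma$ fixes $T$ pointwise.
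\end{proof}

\subsection{Graphs with local orbits of sizes 1 and 3}\label{sec:matching}

In this case $A_v$ fixes a unique neighbour $\bar v$ of $v$, which we call its \emph{partner}. By \eqref{eq:sym}, the edges $v\bar v$ form an $A$-invariant perfect matching, and each of these \emph{matching edges} is a tight set. The other edges form a $3$-valent graph $H$ on whose arcs $A$ acts transitively. No matching edge lies in a triangle: if $\bar v$ were adjacent to one neighbour of $v$, it would be adjacent to all three, and $v$ and $\bar v$ would be twins.

\begin{lemma}\label{lem:path}
Suppose that a union $Z$ of at least two matching edges induces a path whose middle edge lies in no triangle. Then $D(G)=2$.
\end{lemma}

\begin{proof}
Let $uv$ be the middle edge and let $y\notin Z$ be a neighbour of $u$. Put $B=Z\cup\{y\}$ and $Y=B\cup N(u)\cup N(v)$. The group $A_{(B)}$ fixes $N(u)$ pointwise and fixes two neighbours of $v$, so this is a seed. By tightness, $Z$ is the union of all black matching edges, so $\gamma$ preserves the path $Z$. It cannot reverse it, because $u$ has three black neighbours and $v$ has two. Hence $\gamma$ fixes $Z$ pointwise, and then also $y$.
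\end{proof}

\begin{theorem}\label{thm:matching}
If the local group has orbits of sizes $1$ and $3$, then $D(G)=2$ unless $G=K_4\square K_2$.
\end{theorem}

\begin{proof}
Let $rp$ be an edge of $H$. Suppose first that $G$ contains a triangle. Then the three neighbours of each vertex in $H$ are pairwise adjacent, so all components of $H$ are copies of $K_4$. If $\bar r$ and $\bar p$ lie in the same component, then applying $A_r$ shows that the component of $r$ is matched entirely to it, and $G=K_4\square K_2$. Otherwise, the partners of the four vertices of any component lie in four different components. So $\bar r$ has a neighbour $a$ in $H$ such that $\bar a$ and $\bar p$ lie in different components. Then $(\bar p,p,r,\bar r,a,\bar a)$ is an induced path, and Lemma~\ref{lem:path} applies.

Now let $G$ be triangle-free. If $\bar r$ and $\bar p$ are not adjacent, then Lemma~\ref{lem:path} applies to $(\bar r,r,p,\bar p)$. So assume that they are adjacent. Then $Z=\{r,p,\bar p,\bar r\}$ induces a $4$-cycle and, by arc-transitivity, $v\mapsto\bar v$ is an automorphism of $H$. Let the neighbours outside $Z$ be $y,y'$ for $r$ and $z,z'$ for $p$. They are then $\bar y,\bar y'$ for $\bar r$ and $\bar z,\bar z'$ for $\bar p$. As there are no triangles and $r,\bar p$ are not twins, we can choose the names so that the only possible coincidences among these eight vertices are $y=\bar z$ and $\bar y=z$.

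Put $B=Z\cup\{y,\bar y',\bar z\}$, and let $Y$ consist of $Z$ and all its neighbours. The group $A_{(B)}$ fixes $Y$ pointwise, so this is a seed. The only matching edges in $B$ are $r\bar r$ and $p\bar p$, so $\gamma$ preserves $Z$. The vertex $p$ has no black neighbour outside $Z$, while $r$, $\bar r$ and $\bar p$ have exactly one each. Hence $\gamma$ fixes $p$, then $\bar p$, $r$ and $\bar r$, and then all of $B$.
\end{proof}

\subsection{2-arc-transitive graphs}\label{sec:twoarc}

A $2$-arc-transitive graph with a triangle is complete and so has twins. We may therefore assume that the girth is at least $4$.

\begin{theorem}\label{thm:girth4}
If $G$ is $2$-arc-transitive of girth $4$, then $D(G)=2$ unless $G=K_5\times K_2$.
\end{theorem}

\begin{proof}
Any two vertices at distance $2$ have the same number $\mu$ of common neighbours, and $\mu\in\{2,3\}$ since there are no twins. Fix a vertex $r$ with neighbours $p_1,\dots,p_4$.

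If $\mu=3$, then there are $12/3=4$ vertices at distance $2$ from $r$. Each misses exactly one $p_i$, and each $p_i$ is missed by exactly one of them. Any two of them have two common neighbours in $N(r)$, and hence a third outside it. So all four have the same remaining neighbour, and $G$ is $K_{5,5}$ minus a perfect matching, that is, $K_5\times K_2$.

If $\mu=2$, let $x_{ij}$ be the common neighbour of $p_i$ and $p_j$ other than $r$. The neighbours of $p_i$ are $r$ and the three vertices $x_{ij}$. So an automorphism that fixes a vertex and all its neighbours does the same at each neighbour, and is the identity by connectedness.

Let $y$ be the common neighbour of $x_{12}$ and $x_{14}$ other than $p_1$. It is adjacent to none of $p_1,p_2,p_4$, as there are no triangles, and so it has distance $3$ from $r$. Colour $r,p_1,p_2,p_3,x_{14},y$ black and everything else white. The black vertices induce the path $(r,p_1,x_{14},y)$ with two leaves attached at $r$. A colour-preserving automorphism fixes this path pointwise. It therefore fixes $p_4$, which is the white neighbour of $r$, and $x_{12}$, which is the second common neighbour of $p_1$ and $y$. Then it also fixes $p_2$ and $p_3$, so it is the identity.
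\end{proof}

\begin{theorem}\label{thm:girth5}
If $G$ is $2$-arc-transitive of girth $g\geq5$, then $D(G)=2$.
\end{theorem}

\begin{proof}
Two vertices have at most one common neighbour, so an automorphism that fixes two neighbours of a vertex fixes that vertex. Hence all cycles and all closed neighbourhoods are tight. Moreover, the vertices moved by a non-identity automorphism induce a subgraph of minimum degree at least $3$ and girth at least $5$, so $m(G)\geq 1+3+6=10$.

Let $C=(v_0,\dots,v_{g-1})$ be a shortest cycle. It is induced, and no vertex outside $C$ has two neighbours on it. Let $x,x'$ be the neighbours of $v_0$ outside $C$. If a neighbour of $x$ other than $v_0$ is adjacent to $v_i$, then $v_i$ is at distance at least $g-3$ from $v_0$ along $C$. At most two vertices $v_i$ are this far away, and each has at most one common neighbour with $x$. So $x$ has a neighbour $b\neq v_0$ with no neighbour on $C$. Of the two neighbours of $v_1$ outside $C$, at least one, say $a$, is not adjacent to $b$. Put
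\[
B=C\cup\{x,x',a,b\},\qquad Y=B\cup N(v_1)\cup N(v_{g-1})\cup N(x)\cup N(x').
\]
Since $g\geq5$, the subgraph induced by $B$ consists of $C$ and the edges $v_0x$, $v_0x'$, $v_1a$ and $xb$. By Lemma~\ref{lem:cycle}, $A_{(B)}$ has no orbit of size $3$ on $Y$. It fixes $N(v_1)$ pointwise and moves at most two neighbours of each of $v_{g-1}$, $x$ and $x'$. As $6<m(G)$, this is a seed.

By tightness, $C$ is the only black cycle and $v_0$ is the only black vertex with four black neighbours. So $\gamma$ preserves $C$ and fixes $v_0$. The vertices $v_1$ and $v_{g-1}$ have three and two black neighbours, respectively, so $\gamma$ fixes $C$ pointwise and fixes $a$. The vertices $x$ and $x'$ have two and one, respectively, so $\gamma$ fixes $x$, $x'$ and $b$.
\end{proof}

Theorems~\ref{thm:two}, \ref{thm:matching}, \ref{thm:girth4} and~\ref{thm:girth5} cover all cases, and the proof of Theorem~\ref{thm:main} is complete.

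\end{document}
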